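\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\exP}{\mathrm{ex}_{\Pi}}

\begin{document}
\title{A short proof of the Mubayi--Terry conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $n$-vertex multigraphs in which no four vertices span more than $6a+3$ edges, where $a\geq 2$. Mubayi and Terry conjectured that the product of the edge multiplicities is maximised by a certain two-part construction, and Day, Falgas-Ravry and Treglown proved this for $n\geq 30$. We give a short, self-contained proof by induction on $n$. It uses no symmetrisation, and rests on summing the degrees of three suitably chosen vertices. The proof works for all $n\geq 6$, which is best possible.
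\end{abstract}
\maketitle

\section{Introduction}
How many edges can an $n$-vertex graph have if no $s$ of its vertices span more than $q$ edges? This question goes back to Erd\H{o}s~\cite{erdos}. Its analogue for weighted graphs was studied by Bondy and Tuza~\cite{bt} and by F\"uredi and K\"undgen~\cite{fk}, who sought the largest possible sum of the weights. Mubayi and Terry~\cite{mt1,mt2} showed that in order to count multigraphs one should maximise the product instead.

\begin{definition}
A \emph{multigraph} $G=(V,w)$ assigns a non-negative integer \emph{multiplicity} $w(xy)$ to each pair $xy$ of vertices. It is an \emph{$(n,s,q)$-graph} if $|V|=n$ and the multiplicities inside any $s$-set sum to at most $q$. We write $P(G)$ for the product of all the multiplicities, and $\exP(n,s,q)$ for the largest value of $P(G)$ among $(n,s,q)$-graphs.
\end{definition}

In~\cite{mt1}, Mubayi and Terry determined $\exP(n,4,15)$ for large $n$ and conjectured the answer for $(s,q)=(4,6a+3)$ with any $a\geq 2$. Day, Falgas-Ravry and Treglown~\cite[Theorem 3.5]{dft} proved the conjecture, finding the exact value for every $n\geq 30$. They also expressed the belief that the formula holds from $n=6$ onwards~\cite[Remark 9.9]{dft}. Later work of Falgas-Ravry~\cite{fr} and of Falgas-Ravry, Mond, Sarkar and Souza~\cite{fmss} determined the asymptotic growth rate for much wider families of pairs $(s,q)$; the former takes the theorem of~\cite{dft} as its base case.

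In this paper we give a simpler proof of the exact result, valid for all $n\geq 6$. No result from the literature is assumed.

\section{Definitions and notation}
Throughout, $a\geq 2$ is a fixed integer, and every pair of vertices is called an edge. The \emph{excess} of an edge is $f(xy):=w(xy)-a$. An edge is \emph{heavy}, \emph{neutral} or \emph{light} according as its excess is positive, zero or negative. For $X\subseteq V$ and $u\in V$, let $f(X)$ be the total excess of the edges inside $X$, and put
\[
f(u,X):=\sum_{x\in X\setminus\{u\}}f(ux),\qquad d(u):=f(u,V).
\]
We call $d(u)$ the \emph{degree} of $u$; note that it is measured in excess. Thus $G$ is an $(n,4,6a+3)$-graph precisely when $f(X)\leq 3$ for every $4$-set $X$. We shall often use the identity
\begin{equation}\label{eq:sum}
\sum_{x\in X}d(x)=\sum_{u\in V}f(u,X)=2f(X)+\sum_{u\notin X}f(u,X).
\end{equation}

\section{Lower bound construction and statements of results}
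The following construction is due to Mubayi and Terry~\cite{mt1}; we keep the notation of~\cite{dft}.

\begin{construction}\label{con}
Split $n$ vertices into two sets $V_0$ and $V_1$. Give multiplicity $a-1$ to the edges inside $V_0$, multiplicity $a$ to those inside $V_1$, and multiplicity $a+1$ to those between the two sets. The largest product obtainable in this way is
\[
\Pi_{2,1}(a,n):=\max_{0\leq k\leq n}\,(a-1)^{\binom k2}a^{\binom{n-k}2}(a+1)^{k(n-k)}.
\]
\end{construction}

\begin{theorem}[Mubayi--Terry conjecture]\label{thm:main}
If $a\geq 2$ and $n\geq 6$, then
\[
\exP(n,4,6a+3)=\Pi_{2,1}(a,n).
\]
\end{theorem}

The condition on $n$ cannot be weakened to $n\geq5$. As observed in~\cite[Proposition 9.2]{dft}, a $5$-cycle of edges of multiplicity $a+1$, with all other edges neutral, has product greater than $\Pi_{2,1}(a,5)$.

Theorem~\ref{thm:main} also yields the three companion results~\cite[Theorems 3.6--3.8]{dft} in a single argument. They were proved there for $n\geq 124$, for $n\geq 503$ and for sufficiently large $n$, respectively.

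\begin{theorem}\label{thm:more}
If $a\geq 2$, $s\in\{5,6,7\}$ and $n\geq 124$, then $\exP\bigl(n,s,a\binom s2+2s-5\bigr)=\Pi_{2,1}(a,n)$.
\end{theorem}

Construction~\ref{con} gives the lower bound in both theorems. Indeed, an $s$-set with $j$ vertices in $V_0$ has excess $j(s-j)-\binom j2$. This is concave in $j$ and equals $s-1$, $2s-5$, $3s-12$ at $j=1,2,3$. For $4\leq s\leq 7$ it is therefore at most $2s-5$.

\section{Overview of the proof}
The proofs in~\cite{mt1,dft} use Zykov-type symmetrisation. In~\cite{dft}, vertices are cloned until the light edges form disjoint cliques, and these cliques become the vertices of an auxiliary weighted graph. If that graph is a forest, it is transformed into a star. If it has a cycle, a vertex is deleted. The losses and gains of all the deletions are then added up, which is the source of the condition $n\geq30$.

We replace these steps by Lemma~\ref{lem:key}, whose conclusion does not involve $a$. It says that if all degrees are at least $\delta\geq 3$, then some vertex lies in $h$ heavy and $\ell$ light edges, where
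\[
h\leq n-\delta\qquad\text{and}\qquad h-2\ell\leq n-3\delta+2.
\]
Both bounds are equalities for a vertex of $V_0$ in Construction~\ref{con} when $\delta=|V_0|$. Since $h-\lambda\ell$ is a convex combination of $h$ and $h-2\ell$ for $0\leq\lambda\leq2$, the lemma supplies exactly the vertex that an induction needs.

Several ingredients are borrowed from~\cite{dft}: the deletion of vertices of small product-degree, the opening averaging step of the base case, and the first paragraph of the proof of Lemma~\ref{lem:key}, which is an additive form of~\cite[Lemmas 9.3 and 9.4]{dft}. The closest relative we know of the rest of that lemma is in Falgas-Ravry's asymptotic argument~\cite{fr}, which also examines the heavy neighbourhood of a vertex and averages degrees over small configurations.

\section{Preliminary results}
For the upper bounds we may assume that all multiplicities are positive, since otherwise $P(G)=0$. We do so from now on, and take logarithms. For $t>-a$, let
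\[
\varphi(t):=\frac{\log(1+t/a)}{\log(1+1/a)},\qquad\text{and put}\qquad \lambda:=-\varphi(-1).
\]
Let $\Phi(G)$ be the sum of $\varphi(f(xy))$ over all edges, and let $\Phi(v)$ be the same sum over the edges containing $v$. Then
\[
P(G)=a^{\binom n2}\Bigl(\frac{a+1}a\Bigr)^{\Phi(G)}\qquad\text{and}\qquad\Phi(G)=\Phi(G-v)+\Phi(v).
\]
The inequality $P(G)\leq\Pi_{2,1}(a,n)$ is equivalent to
\[
\Phi(G)\leq M(n):=\max_{0\leq k\leq n}\Bigl(k(n-k)-\lambda\binom k2\Bigr).
\]

\begin{proposition}\label{prop:phi}
We have $1\leq\lambda\leq 2$, and $\varphi(t)\leq\min(t,\lambda t)$ for every integer $t>-a$. In particular, $\Phi(v)\leq d(v)$ and $\Phi(G)\leq f(V)$.
\end{proposition}
\begin{proof}
The bounds on $\lambda$ say that $(a-1)(a+1)\leq a^2$ and $a^3\leq(a-1)(a+1)^2$, and both hold for $a\geq2$. The concave function $\varphi$ agrees with $t$ at $t=0,1$ and with $\lambda t$ at $t=-1,0$. It therefore lies on or below both lines at every integer.
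\end{proof}

\begin{proposition}\label{prop:growth}
For each $n\geq 6$ there is an integer $k\geq 2$ such that
\[
M(n)-M(n-1)\geq\max(k,\;n-1-k-\lambda k).
\]
\end{proposition}
\begin{proof}
Let $k$ attain the maximum defining $M(n-1)$. The choices $k=0,1,2$ give $0$, $n-2$ and $2n-6-\lambda\geq n-2$, so we may take $k\geq 2$. In the corresponding construction, adding a vertex to $V_1$ increases $\Phi$ by $k$, and adding a vertex to $V_0$ increases it by $n-1-k-\lambda k$.
\end{proof}

\section{Proof of the Mubayi--Terry conjecture}
\subsection{The base case}
\begin{proposition}\label{prop:base}
Every $(6,4,6a+3)$-graph $G$ satisfies $\Phi(G)\leq 8-\lambda\leq M(6)$.
\end{proposition}
\begin{proof}
The second inequality comes from taking $k=2$. Averaging over $4$-sets shows that every $5$-set has excess at most $5$, and that $f(V)\leq\lfloor 15/2\rfloor=7$. If some edge is light, then its excess $t$ satisfies $\varphi(t)\leq\lambda t\leq t-(\lambda-1)$, and so $\Phi(G)\leq f(V)-(\lambda-1)\leq 8-\lambda$.

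If no edge is light, it suffices to show that $f(V)\leq 6$, because $6\leq 8-\lambda$. Suppose that $f(V)=7$. The degrees are then at least $7-5=2$ and sum to $14$, so there are four vertices of degree $2$. For any two of them, $x$ and $y$, we have $3\geq f(V\setminus\{x,y\})=3+f(xy)$, whence $f(xy)=0$. The edges meeting these four vertices thus have total excess $8>f(V)$, a contradiction.
\end{proof}

\subsection{The key lemma}
\begin{lemma}\label{lem:key}
Let $G$ be an $(n,4,6a+3)$-graph with $n\geq 5$ in which every degree is at least $\delta\geq 3$. Then every edge has excess at most $1$, and some vertex $v$ lies in exactly $h$ heavy edges and $\ell$ light edges, where
\[
h\leq n-\delta\qquad\text{and}\qquad h-2\ell\leq n-3\delta+2.
\]
\end{lemma}
\begin{proof}
We first show, for $s=3$ and then for $s=2$, that every $s$-set has excess at most $s-1$. In each case we already know that $(s+1)$-sets have excess at most $s$. If an $s$-set $S$ had excess $t\geq s$, then $f(u,S)\leq s-t\leq0$ for each of the $n-s\geq2$ vertices $u\notin S$. By~\eqref{eq:sum} we would get $3s\leq 2t+2(s-t)=2s$, which is false. Hence heavy edges have excess exactly $1$, and no three of them form a triangle.

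Choose a vertex $v$ lying in as many light edges as possible, say $\ell$. Let $H$ be the set of vertices joined to $v$ by heavy edges, and let $h:=|H|$. Since $\delta\leq d(v)\leq h-\ell$, we have $h\geq\ell+3$. There is no heavy edge inside $H$, so any $x\in H$ satisfies $\delta\leq d(x)\leq n-h$. This is the first inequality.

Fix $x\in H$. It lies in at most $\ell<h-1$ light edges, so there is a vertex $y\in H\setminus\{x\}$ with $xy$ neutral. We prove the second inequality by applying~\eqref{eq:sum} to a triple $T$ containing $x$ and $y$.

\smallskip
\noindent\textbf{Case 1: some $z\in H\setminus\{x,y\}$ has both $xz$ and $yz$ neutral.} Take $T=\{x,y,z\}$. If $u\in H$, then $f(u,T)\leq 0$. If $u=v$ or $uv$ is light, then $f(u,T)\leq 3$. For each of the remaining $n-1-h-\ell$ vertices $u$, the edge $uv$ is neutral. Such a vertex cannot send heavy edges to two vertices of $T$, for together with $u$ and $v$ they would form a $4$-set of excess $4$. So $f(u,T)\leq 1$. Altogether,
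\[
3\delta\leq 3(\ell+1)+(n-1-h-\ell)=n-h+2\ell+2.
\]

\noindent\textbf{Case 2: every vertex of $H\setminus\{x,y\}$ sends a light edge to $x$ or to $y$.} As $h\geq 3$, there is a light edge in $G$, so $\ell\geq 1$ by the choice of $v$. Take $T=\{v,x,y\}$. Then $f(T)=2$, so $f(u,T)\leq 1$ for all $u\notin T$. If moreover $u\in H$, then $f(u,T)\leq 1-1+0=0$. Hence
\[
3\delta\leq 4+(n-1-h)\leq n-h+2\ell+2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
We show by induction on $n\geq 6$ that every $(n,4,6a+3)$-graph $G$ satisfies $\Phi(G)\leq M(n)$. The case $n=6$ is Proposition~\ref{prop:base}. Let $n\geq 7$, and take $k\geq 2$ from Proposition~\ref{prop:growth}. It is enough to find a vertex $v$ with
\[
\Phi(v)\leq\max(k,\;n-1-k-\lambda k),
\]
since then $\Phi(G)=\Phi(G-v)+\Phi(v)\leq M(n-1)+\Phi(v)\leq M(n)$.

A vertex of degree at most $k$ will do, by Proposition~\ref{prop:phi}. If there is none, then Lemma~\ref{lem:key} applies with $\delta=k+1$. For the vertex $v$ that it provides, each heavy edge contributes $1$ to $\Phi(v)$ and each light edge contributes at most $-\lambda$. As $0\leq\lambda\leq 2$, we obtain
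\begin{align*}
\Phi(v)\leq h-\lambda\ell&=\Bigl(1-\frac\lambda2\Bigr)h+\frac\lambda2(h-2\ell)\\
&\leq\Bigl(1-\frac\lambda2\Bigr)(n-1-k)+\frac\lambda2(n-1-3k)=n-1-k-\lambda k.\qedhere
\end{align*}
\end{proof}

\section{Sets of five, six and seven vertices: proof of Theorem~\ref{thm:more}}
This section is not needed for Theorem~\ref{thm:main}. The deletion argument follows~\cite[Section 10]{dft}. The three cases can be treated together because Theorem~\ref{thm:main} is now available for small $n$.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
The quantity $\lambda=-\log(1-1/a)/\log(1+1/a)$ decreases with $a$, since $-\log(1-x)/x$ is increasing and $\log(1+x)/x$ is decreasing on $(0,1)$. Hence $\lambda\leq\log2/\log(3/2)<12/7$, where the last step is $2^{19}<3^{12}$. Averaging the two bounds of Proposition~\ref{prop:growth} with weights in the ratio $(1+\lambda):1$ gives
\begin{equation}\label{eq:rate}
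M(i)-M(i-1)\geq\frac{i-1}{2+\lambda}\geq\frac{7(i-1)}{26}\qquad(i\geq 6).
\end{equation}

Let $G$ be an $n$-vertex multigraph in which all $s$-sets have excess at most $2s-5$. Consider an induced subgraph on $i\geq 8$ vertices that is not an $(i,4,6a+3)$-graph. In it, let $r\in\{4,\dots,s-1\}$ be largest such that some $r$-set $S$ has excess $t\geq 2r-4$. All $(r+1)$-sets then have excess at most $2r-3$. By~\eqref{eq:sum} and $i-r\geq 2$, the degrees in this subgraph of the vertices of $S$ sum to at most
\[
2t+(i-r)(2r-3-t)\leq i+3r-8.
\]
One of them is at most $3+(i-8)/r\leq i/4+1$, and so at most $\lfloor i/4\rfloor+1$.

Delete such vertices one at a time, stopping at a multigraph $G'$ on $m\geq 7$ vertices as soon as $G'$ is an $(m,4,6a+3)$-graph or $m=7$. By~\eqref{eq:rate} and $n\geq124$,
\begin{equation}\label{eq:slack}
M(n)-M(m)-\sum_{i=m+1}^n\Bigl(\frac i4+1\Bigr)\geq\sum_{i=m+1}^n\frac{i-66}{52}=\frac{(n-m)(n+m-131)}{104}\geq 0.
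\end{equation}
If $G'$ is an $(m,4,6a+3)$-graph, then $\Phi(G')\leq M(m)$ by Theorem~\ref{thm:main}, and~\eqref{eq:slack} gives $\Phi(G)\leq M(n)$.

Otherwise $m=7$. Averaging over $s$-sets shows that $G'$ has total excess at most $10$, while $M(7)\geq10-\lambda\geq 8$. Thus $\Phi(G')\leq M(7)+2$. Rounding $i/4$ down at $i=11,15,19$ saves $9/4>2$ in~\eqref{eq:slack}, so again $\Phi(G)\leq M(n)$.
\end{proof}

\section{Open problems}
We do not know the least valid bound on $n$ in Theorem~\ref{thm:more}. It would also be interesting to find an analogue of Lemma~\ref{lem:key} for the constructions with more than two parts in~\cite{dft}, as this might give exact versions of the asymptotic results in~\cite{fr,fmss}.

\begin{thebibliography}{9}
\bibitem{bt} J.~A. Bondy and Zs. Tuza, A weighted generalization of Tur\'an's theorem, \emph{J. Graph Theory} \textbf{25} (1997), 267--275.
\bibitem{dft} A.~N. Day, V. Falgas-Ravry and A. Treglown, Extremal problems for multigraphs, \emph{J. Combin. Theory Ser. B} \textbf{154} (2022), 1--48; arXiv:2011.01626.
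\bibitem{erdos} P. Erd\H{o}s, Extremal problems in graph theory, in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, Prague, 1964, 29--36.
\bibitem{fr} V. Falgas-Ravry, On an extremal problem for locally sparse multigraphs, arXiv:2101.03056.
\bibitem{fmss} V. Falgas-Ravry, A. Mond, R. Sarkar and V. Souza, On problems in extremal multigraph theory, arXiv:2505.14281.
\bibitem{fk} Z. F\"uredi and A. K\"undgen, Tur\'an problems for integer-weighted graphs, \emph{J. Graph Theory} \textbf{40} (2002), 195--225.
\bibitem{mt1} D. Mubayi and C. Terry, An extremal graph problem with a transcendental solution, \emph{Combin. Probab. Comput.} \textbf{28} (2019), 303--324; arXiv:1607.07742.
\bibitem{mt2} D. Mubayi and C. Terry, Extremal theory of locally sparse multigraphs, \emph{SIAM J. Discrete Math.} \textbf{34} (2020), 1922--1943; arXiv:1608.08948.
\end{thebibliography}
\end{document}
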